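\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\SU}{\mathcal{SU}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

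\title[Double covers and birational geometry of $\SU_C(2)$]
{Rational quotients and birational geometry of $\SU_C(2)$ in low genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be any smooth complex curve of genus $3\le g\le 5$. We prove that the
moduli space $\SU_C(2)$ of semistable rank two bundles with trivial determinant
is birational to a double cover of $\PP^{3g-3}$, given by the square root of an
explicit symmetric determinant. In genus five it is birational to a double cover
of the Grassmannian of lines in $\PP^7$. It follows that in these genera the
moduli space of bundles of rank $r$ with fixed determinant of degree $d$ has
degree of irrationality at most two whenever $\gcd(r,d)=2$. For hyperelliptic
curves the result extends to genus six, and it shows that the image of the theta
map is rational.
\end{abstract}

\maketitle

\section{Introduction}

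Let $C$ be a smooth projective complex curve of genus $g\ge 2$. We write
$\cU_C(r,d)$ for the moduli space of semistable bundles of rank $r$ and degree
$d$, and $\SU_C(r,L)$ for the locus of bundles with determinant $L$. We omit $L$
when it is trivial. King and Schofield \cite{KS} proved that $\SU_C(r,L)$ is
rational when $r$ and $\deg L$ are coprime, and they reduced the other cases to
that of trivial determinant. There the classical positive result is
$\SU_C(2)\simeq\PP^3$ for $g=2$ \cite{NR1}. The Brauer group gives no
obstruction, since it vanishes on every desingularization \cite{BHH}.

One may then look for a simple birational model. Alzati and Bolognesi \cite{AB}
in rank two, and Bolognesi and Brivio \cite{BB} in every rank, fibered $\SU_C(r)$
over a projective space by moduli spaces of point configurations. The two Coble
examples studied in \cite{BB}, where $(r,g)=(2,3)$ and $(3,2)$, have an even
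simpler description: each is birational to a double cover of a projective space.
In both cases this comes from a hypersurface equation. For $g=4$ and $g=5$, on
the other hand, the theta map sends $\SU_C(2)$ to a variety of codimension $6$
and $19$ respectively. We show that a double cover exists nevertheless.

\begin{theorem}\label{main}
Let $C$ be any smooth curve of genus $3\le g\le 5$. Then there is a dominant
rational map of degree two
\[
\SU_C(2)\dashrightarrow\PP^{3g-3}.
\]
If $C$ is not hyperelliptic, there is also a dominant rational map of degree two
$\cU_C(2,0)\dashrightarrow J(C)\times\PP^{3g-3}$.
\end{theorem}

The map is explicit. Suppose that $C$ is not hyperelliptic, and embed it in
$\PP^{g+2}$ by a general line bundle of degree $2g+2$. A general bundle
determines a quadric $q$ of rank six containing $C$. These quadrics form a
rational variety, and $\SU_C(2)$ is obtained from it by extracting the square
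root of the discriminant of $q$. For $g=5$ the quadric is determined by its
vertex, which is a general line of $\PP^7$.

Recall that the \emph{degree of irrationality} of a variety $X$ is the least
degree of a dominant rational map $X\dashrightarrow\PP^{\dim X}$.

\begin{corollary}\label{gcd}
If $g\le5$ and $\gcd(r,\deg L)=2$, then $\SU_C(r,L)$ has degree of irrationality
at most two.
\end{corollary}

For hyperelliptic curves the double cover can be taken to be the theta map
itself, and we gain one genus.

\begin{theorem}\label{hyp}
Let $C$ be the hyperelliptic curve $y^2=f(x_0,x_1)$ of genus $g\ge3$. The image
of the theta map of $\SU_C(2)$ is birational to the variety of Gram matrices of
rank five of the binary form $f$. It is rational if $g\le6$.
\end{theorem}

For $g=3$ the rationality is classical, as the image is a quadric \cite{DR}.

These results fall short of deciding whether $\SU_C(2)$ is rational, and we prove
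nothing when $\gcd(r,d)\ge3$. In the range considered they leave two
possibilities for the degree of irrationality, and they reduce the choice between
them to one equation $w^2=\det q$ over a purely transcendental field. Noether's
problem for the alternating groups, solved recently in \cite{STZ}, has the same
shape.

\smallskip

\emph{Earlier work.} Attaching a quadric of rank at most six to a rank two bundle
with four sections is the method of Brivio and Verra \cite{BV}, who used it to
study the theta map. The two bundles attached to one quadric are exchanged by the
dual span construction of Butler \cite{Bu}. Sections~\ref{quadrics}
and~\ref{bundle} adapt this material. The new point is that, for $g\le 5$, the
quadrics so obtained fill up a projective bundle over an open subset of a
Grassmannian. Gram matrices of forms go back to \cite{CLR}; see \cite{Sch} for
those of binary forms and their ranks.

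\medskip

\textbf{Description of contents.}
Section~\ref{theta} recalls what we use about the theta map and the moduli
spaces. Section~\ref{quadrics} relates quadrics containing $C$ to morphisms from
$C$ to a smooth quadric. In Section~\ref{bundle} we define the quadric of a
bundle and show that it determines the bundle up to an involution.
Section~\ref{image} finds the image of the resulting map for non-hyperelliptic
curves. Section~\ref{appl} treats the Coble quartic and hyperelliptic curves, and
completes the proofs.

\section{The theta map and the moduli spaces}\label{theta}

Let $\Theta\subset\Pic^{g-1}(C)$ be the locus of effective classes. The
\emph{theta map} is the morphism
\[
\theta\colon\SU_C(2)\to|2\Theta|,\qquad
E\mapsto\{M\in\Pic^{g-1}(C)\mid h^0(E\otimes M)\ne0\}.
\]
If $C$ is not hyperelliptic it is an embedding \cite{Be,BV,vGI}, and for $g=3$
its image is the Coble quartic in $\PP^7$ \cite{NR2}. In the remaining case we
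have the following.

\begin{theorem}[\cite{DR,Be}]\label{DRB}
Let $C$ be hyperelliptic of genus $g\ge3$, with hyperelliptic involution $i$.
Then $\theta$ factors through a map from $\SU_C(2)/i^*$ which is birational onto
its image.
\end{theorem}

We pass from rank two to higher rank by the next result.

\begin{theorem}[\cite{KS}]\label{KSthm}
Let $h=\gcd(r,\deg L)$. Then $\SU_C(r,L)$ is birational to
$\SU_C(h)\times\PP^{(r^2-h^2)(g-1)}$.
\end{theorem}

From now on $g\ge3$, and $L$ denotes a line bundle of degree $2g+2$. Such a
bundle is very ample, and
\[
h^0(L)=g+3,\qquad h^0(L^2)=3g+5.
\]
Tensoring with a square root of $L$ gives isomorphisms
$\SU_C(2)\simeq\SU_C(2,L)$ and $\cU_C(2,0)\simeq\cU_C(2,2g+2)$.

Let $\cB$ be the stack of all bundles of rank two and degree $2g+2$, and let
$\cB_L$ be the substack of those with determinant $L$. We use the standard fact
that both are irreducible. In each of them the stable bundles form a dense open
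substack.

\section{Quadrics containing the curve}\label{quadrics}

Let $\mu\colon\Sym^2H^0(L)\to H^0(L^2)$ be the multiplication map. A
\emph{quadric containing $C$} is a nonzero element $q\in\ker\mu$, taken up to a
scalar. Its \emph{support} is the smallest subspace $U\subset H^0(L)$ such that
$q\in\Sym^2U$, and its \emph{rank} is $\rho=\dim U$. A product of two nonzero
sections is nonzero, so $\rho\ge3$.

Let $D$ be the base divisor of $U$. The linear system $U$ defines a morphism
\[
\varphi\colon C\to Q\subset\PP^{\rho-1},\qquad \varphi^*\cO(1)=L(-D),
\]
to the smooth quadric $Q=\{q=0\}$. It is \emph{nondegenerate}, meaning that its
image lies in no hyperplane. Conversely, a nondegenerate morphism $\varphi$ to a
fixed smooth quadric and an effective divisor $D$ determine the pair $(L,q)$.

\begin{lemma}\label{count}
Consider a constructible family of pairs $(L,q)$, where $q$ has rank $\rho$ and
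base divisor of degree $\delta$. If $h^0(\varphi^*T_Q)\le N$ for all its members,
then the family has dimension at most
\[
N+\delta-\binom{\rho}{2}.
\]
\end{lemma}

\begin{proof}
The scheme of morphisms $C\to Q$ has tangent space $H^0(\varphi^*T_Q)$ at
$\varphi$. So the relevant pairs $(\varphi,D)$ depend on at most $N+\delta$
parameters. The group $\Aut(Q)=PO(\rho)$ has dimension $\binom\rho2$, and it acts
on these pairs without changing $(L,q)$. The action is free, because a projective
transformation fixing an irreducible nondegenerate curve pointwise is the
identity.
\end{proof}

The lemma uses neither the genus of $C$ nor the degree of $L$. We shall also
apply it to $\PP^1$.

Let $W$ be a vector space of dimension four. The smooth quadric in $\PP^5$ is the
Grassmannian of two-dimensional quotients of $W$, and $H^0(\cO(1))=\wedge^2W$.
It carries the tautological sequence
\begin{equation}\label{taut}
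0\to\cE'^*\to W\otimes\cO\to\cE\to0 .
\end{equation}
Its automorphism group has two components. The identity component $PGL(W)$
preserves the bundles $\cE$ and $\cE'$, and each of the two families of planes.
The other component exchanges the two bundles and the two families.

The smooth quadric in $\PP^4$ is the hyperplane section defined by an
indecomposable element $\omega\in\wedge^2W$. It is a Lagrangian Grassmannian, and
its tangent bundle is the restriction of $\Sym^2\cE$.

\begin{definition}
Let $q$ be a quadric of rank six containing $C$, with base point free support. We
call $E=\varphi^*\cE$ and $E'=\varphi^*\cE'$ the \emph{bundles of $q$}. Both have
determinant $L$. We say that $q$ is \emph{regular} if $h^1(E)=h^1(E')=0$.
\end{definition}

We denote by $\cR\to\Pic^{2g+2}(C)$ the variety of pairs $(L,q)$ with $q$ of rank
six, and by $\cR_L$ its fiber over $L$. By semicontinuity the regular quadrics
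form open subsets $\cR^{\rm reg}$ and $\cR^{\rm reg}_L$, which could a priori be
empty.

\section{The quadric of a vector bundle}\label{bundle}

A bundle $E\in\cB$ has $\chi(E)=4$. Let $\cB^\circ\subset\cB$ be the open
substack defined by the following conditions: $h^1(E)=0$, the bundle $E$ is
globally generated, and the determinant map
\[
d_E\colon\wedge^2H^0(E)\to H^0(\det E)
\]
is injective. For such a bundle, evaluation gives a nondegenerate morphism from
$C$ to the Grassmannian of quotients of $W=H^0(E)$.

\begin{definition}
The \emph{quadric of $E\in\cB^\circ$} is the image $q_E$ of the Pl\"ucker
equation under $\Sym^2d_E$. The \emph{quadric map} is the morphism
\[
\Psi\colon\cB^\circ\to\cR,\qquad E\mapsto(\det E,q_E).
\]
\end{definition}

\begin{lemma}\label{two}
The fiber of $\Psi$ over a regular quadric $q$ consists of exactly two
isomorphism classes, namely the two bundles of $q$.
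\end{lemma}

\begin{proof}
By the description of the automorphisms of the Grassmannian, any bundle in the
fiber is isomorphic to $E$ or to $E'$. Since $\wedge^2W\to H^0(L)$ is injective,
so is $W\to H^0(E)$. As $h^1(E)=0$, we get $W=H^0(E)$. In the same way
$W^*=H^0(E')$. Hence $E$ and $E'$ belong to $\cB^\circ$, and $q_E=q_{E'}=q$.

Suppose that $E\simeq E'$. On global sections this gives an isomorphism
$b\colon W\to W^*$. For $x\in C$ put $N_x=\ker(W\to E_x)$. Then $b$ sends $N_x$
to $\ker(W^*\to E'_x)$, which by \eqref{taut} is the annihilator of $N_x$. So
every $N_x$ is totally isotropic for the bilinear form $b$, and hence for its
symmetric and skew-symmetric parts.

If the skew-symmetric part is nonzero, it defines a hyperplane containing
$\varphi(C)$. Otherwise $b$ is symmetric and nondegenerate. Then the lines
$\PP(N_x)$ lie in one ruling of a smooth quadric surface, so $\varphi(C)$ lies on
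a conic. Both cases contradict the nondegeneracy of $\varphi$.
\end{proof}

\begin{proposition}\label{criterion}
Let $\cZ$ be a nonempty open subset of $\cR^{\rm reg}$ (resp.\ of
$\cR^{\rm reg}_L$). Then $\cZ$ is irreducible, and $\Psi$ induces a dominant
rational map of degree two from $\cU_C(2,2g+2)$ (resp.\ from $\SU_C(2,L)$) to
$\cZ$. The covering involution is $E\mapsto E'$, and the extension of function
fields is generated by a square root of the discriminant of $q$.
\end{proposition}

\begin{proof}
The proof is the same in both cases. The preimage $\Psi^{-1}(\cZ)$ is open in the
irreducible stack $\cB$ (resp.\ $\cB_L$). By Lemma~\ref{two} it surjects onto
$\cZ$, so $\cZ$ is irreducible.

The bundle $E'$ is the dual of the kernel of the evaluation map of $E$. This
construction works in families, so $E\mapsto E'$ is a continuous involution of
$\Psi^{-1}(\cZ)$. Therefore the locus where $E$ and $E'$ are both stable is open
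and dense. It defines an open subset of the moduli space which dominates $\cZ$,
and on which every nonempty fiber of $\Psi$ has two points.

Finally, $E$ singles out one family of planes on the quadric $q_E$, formed by the
zero loci of the nonzero sections of $\cE$. The bundle $E'$ singles out the other
family. So $\Psi$ lifts to a birational map to the double cover of $\cZ$
parametrizing the two families, which is the cover $w^2=\det q$.
\end{proof}

\section{The quadric map and its image}\label{image}

In this section $C$ is not hyperelliptic and $3\le g\le5$.

Choose a Poincar\'e bundle, and let $\GG\to\Pic^{2g+2}(C)$ be the Grassmann
bundle of pairs $(L,V)$, where $V\subset H^0(L)$ has dimension six. Its dimension
is $g+6(g-3)$. For every $(L,V)$ we have
\begin{equation}\label{kernel}
\dim\ker\big(\mu\colon\Sym^2V\to H^0(L^2)\big)\ \ge\ 21-(3g+5)=16-3g\ \ge\ 1 .
\end{equation}
Let $\GG^\circ\subset\GG$ be the set of pairs such that:
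\begin{enumerate}
\item the kernel in \eqref{kernel} has the least dimension occurring on $\GG$;
\item the linear system $V$ embeds $C$ in $\PP^5$;
\item $h^1(L\otimes K_C^{-1})=0$.
\end{enumerate}
Each condition defines a nonempty open subset. For (2) this follows by general
projection, and for (3) from $\deg(L\otimes K_C^{-1})=4\ge g-1$.

The kernels form a vector bundle on $\GG^\circ$. Let $\cP\to\GG^\circ$ be the
associated bundle of lines. Its points are the triples $(L,V,q)$, where $q$ is a
quadric containing $C$ with support in $V$. The variety $\cP$ is irreducible, and
\eqref{kernel} gives
\begin{equation}\label{lower}
\dim\cP\ \ge\ g+6(g-3)+(15-3g)=4g-3 .
\end{equation}
The right hand side is the dimension of $\cU_C(2,2g+2)$. We now prove that the
general point of $\cP$ is a regular quadric, by showing that all the others
depend on fewer parameters. Note that a quadric of rank $\rho$ has its support in
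a family of subspaces $V$ of dimension $(6-\rho)(g-3)$.

\begin{lemma}\label{four}
The locus in $\cP$ where $q$ has rank at most four has dimension at most $4g-4$.
\end{lemma}

\begin{proof}
Write $t_+=\max(t,0)$. Let $C\to\PP^1$ be a nonconstant morphism of degree $a$,
and let $A$ be the pullback of $\cO(1)$. Then $a\ge3$, since $C$ is not
hyperelliptic. By Riemann--Roch and Clifford's theorem,
\[
h^0(A^2)\le\max(2a+1-g,\,a+1)=a+1+(a-g)_+ .
\]

If $\rho=3$, then $Q\simeq\PP^1$, $\varphi^*T_Q=A^2$ and $2a+\delta=2g+2$. By
Lemma~\ref{count} the corresponding locus has dimension at most
\[
a+1+(a-g)_++\delta-3+3(g-3)=5g-9-\min(a,g)\le5g-12<4g-4 .
\]

If $\rho=4$, then $Q\simeq\PP^1\times\PP^1$. Both components of $\varphi$ are
nonconstant, because $\varphi$ is nondegenerate. Their degrees satisfy $a,b\ge3$
and $a+b+\delta=2g+2$. Put $e=(a-g)_++(b-g)_+$. The corresponding locus has
dimension at most
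\[
(a+b+2+e)+\delta-6+2(g-3)=4g-8+e .
\]
If $a$ and $b$ both exceed $g$, then $e=2$. Otherwise at most one summand of $e$
is nonzero, and $a,b\le2g-1$ gives $e\le g-1\le4$.
\end{proof}

\begin{lemma}\label{five}
The locus in $\cP$ where $q$ has rank five has dimension at most $4g-4$.
\end{lemma}

\begin{proof}
The support of $q$ is a hyperplane in the very ample system $V$, so $\delta\le1$.
View $Q$ as the Lagrangian Grassmannian, and put $E=\varphi^*\cE$. Then
$\det E=L(-D)$ and $\varphi^*T_Q=\Sym^2E$. Since $\varphi$ is nondegenerate, the
kernel of $\wedge^2W\to H^0(\det E)$ is spanned by the indecomposable element
$\omega$.

We claim that $h^1(\Sym^2E)=0$. If not, Serre duality gives a nonzero symmetric
form on $E$ with values in $K_C$. Its determinant is a section of
$K_C^2\otimes(\det E)^{-2}$, which has degree $2\delta-8<0$. So the form has
generic rank one. Let $B\subset E$ be the line subbundle that is generically its
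kernel, and put $A=E/B$. The form induces a nonzero map $A^2\to K_C$, so
$\deg A\le g-1\le4$.

As $C$ is not hyperelliptic, Clifford's theorem gives $h^0(A)\le2$. Hence there
are independent vectors $w_1,w_2\in W$ whose images lie in $H^0(B)$. Then
$w_1\wedge w_2$ is a nonzero decomposable element of the kernel above. This
contradiction proves the claim.

By Riemann--Roch, $h^0(\Sym^2E)=3g+9-3\delta$. By Lemma~\ref{count} the locus has
dimension at most
\[
(3g+9-3\delta)+\delta-10+(g-3)=4g-4-2\delta . \qedhere
\]
\end{proof}

\begin{lemma}\label{six}
The locus in $\cP$ where $q$ has rank six and is not regular has dimension at
most $4g-4$.
\end{lemma}

\begin{proof}
The support of $q$ is $V$, which is base point free. So one of the two bundles of
$q$, say $E$, has $h^1(E)\ne0$. The point $(L,V,q)$ is determined by the
isomorphism class of the pair $(E,W)$, where $W\subset H^0(E)$. We count these
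pairs.

By Serre duality there is a nonzero map $E\to K_C$. It gives an exact sequence
\[
0\to B\to E\to A\to0,\qquad A=K_C(-Z),\quad B=L\otimes K_C^{-1}(Z),
\]
where $Z$ is an effective divisor. Put $z=\deg Z$ and $s=h^0(\cO(Z))=h^1(A)$.
Condition (3) gives $h^1(B)=0$, so $h^0(E)=4+s$.

The map $\wedge^2W\to H^0(L)$ is injective, so $\dim(W\cap H^0(B))\le1$. Hence
\[
3\le h^0(A)=g-1-z+s .
\]
In particular $Z$ is not canonical. If $s\ge2$, Clifford's theorem on a
non-hyperelliptic curve gives $z\ge2s-1$, and then $3\le g-s$. As $g\le 5$, this
leaves two possibilities:
\begin{equation}\label{cases}
s=1,\qquad\text{or}\qquad (s,z)=(2,3).
\end{equation}

Fix $s$, $z$ and $h=\dim\Hom(A,B)$. The bundle $L$ depends on $g$ parameters, and
$A$ on at most $z-s+1$. Since $\deg(B\otimes A^{-1})=6-2g+2z$, the extension
class lies in a vector space of dimension $3g-7-2z+h$. The subspace $W$ lies in a
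Grassmannian of dimension $4s$. Altogether these data depend on at most
\[
4g-6-z+3s+h
\]
parameters.

An automorphism of $E$ preserving $W$ induces an automorphism of the Grassmannian
which fixes $\varphi(C)$ pointwise. So it is a scalar on $W$, and hence on $E$.
It follows that we can vary the data in a family of dimension $h+1$ without
changing the isomorphism class of $(E,W)$. Indeed, if the extension class is
nonzero, we can rescale it and move $W$ by the group $1+\Hom(A,B)$. If it is
zero, we can move $W$ by $\Aut(A\oplus B)/\CC^*$, which has dimension at least
$h+1$.

The locus therefore has dimension at most $4g-7-z+3s$. In both cases of
\eqref{cases} this is at most $4g-4$.
\end{proof}

\begin{theorem}\label{nonhyp}
Let $C$ be a non-hyperelliptic curve of genus $3\le g\le5$. The quadric map
induces a dominant rational map of degree two
$\cU_C(2,2g+2)\dashrightarrow\cP$, and the fibers of $\cP\to\GG^\circ$ have
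dimension $15-3g$. For general $L$ it restricts to a dominant rational map of
degree two from $\SU_C(2,L)$ to a variety birational to
\[
\Gr(6,g+3)\times\PP^{15-3g}.
\]
\end{theorem}

\begin{proof}
Let $\cZ\subset\cP$ be the open subset where $q$ is regular. It is nonempty by
\eqref{lower} and Lemmas~\ref{four}, \ref{five} and~\ref{six}. Sending a quadric
of rank six to its support defines a morphism $\cR\to\GG$, and $\cZ$ is the
preimage of $\GG^\circ$ in $\cR^{\rm reg}$. So $\cZ$ is also open in
$\cR^{\rm reg}$, and Proposition~\ref{criterion} gives the first assertion.

In particular $\dim\cP=4g-3$. Thus equality holds in \eqref{lower}, and the
fibers of $\cP\to\GG^\circ$ have dimension $15-3g$.

The quadric map commutes with the projections to $\Pic^{2g+2}(C)$, and both
projections have irreducible general fiber. So it restricts to a dominant map of
degree two between general fibers. The fiber of $\cP$ is the projectivization of
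a vector bundle on a dense open subset of $\Gr(6,H^0(L))$.
\end{proof}

For the same reason $\cP$ is birational to $J(C)\times\PP^{3g-3}$. This proves
Theorem~\ref{main} for non-hyperelliptic curves. In genus five the result takes
the following form.

\begin{corollary}
Let $C$ be a non-hyperelliptic curve of genus five, and let $L$ be a general line
bundle of degree twelve. Then $E\mapsto\operatorname{Im}d_E$ is a dominant
rational map of degree two
\[
\SU_C(2,L)\dashrightarrow\Gr(6,H^0(L))\simeq\Gr(2,8).
\]
It is given by the equation $w^2=\det q_V$, where the coefficients of $q_V$ are
the signed maximal minors of the $20\times21$ matrix of $\Sym^2V\to H^0(L^2)$.
\end{corollary}

\begin{remark}
The argument stops at $g=5$, because for $g\ge6$ the count \eqref{kernel} no
longer provides a quadric. It also fails for hyperelliptic curves of genus five.
If $x_0,x_1$ span the $g^1_2$, then $h^0(L\otimes(g^1_2)^{-1})=6$, and the
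conditions $x_0b,x_1b\in V$ have at least two independent solutions $b$. So every
$V$ supports a quadric of rank at most four. For these curves we shall use a
special line bundle $L$.
\end{remark}

\section{Application to the Coble quartic and to hyperelliptic curves}\label{appl}

\subsection{The Coble quartic}

Let $C$ be a smooth plane quartic. Here $V=H^0(L)$, so the fiber of $\cP$ over a
general $L$ is the linear system of quadrics containing the curve
$C\subset\PP^5$ of degree eight. By Theorem~\ref{nonhyp} it has dimension six.
Proposition~\ref{criterion} then gives the following.

\begin{proposition}
Let $A_0,\dots,A_6$ be the symmetric $6\times6$ matrices of a basis of this
linear system. The Coble quartic of $C$ is birational to the double sextic
symmetroid
\[
w^2=\det(t_0A_0+\dots+t_6A_6).
\]
\end{proposition}

\subsection{Hyperelliptic curves}

Let $\pi\colon C\to\PP^1$ be hyperelliptic, with involution $i$. Put
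\[
m=g+1\ge4,\qquad R=H^0(\PP^1,\cO(m)),\qquad L=\pi^*\cO(m).
\]
Then $H^0(L)=R\oplus\CC y$, where $y^2=f$ is a binary form of degree $2m$ with
simple roots. A \emph{Gram matrix} of $f$ is an element $G\in\Sym^2R$ such that
$\mu(G)=f$. We denote by $\cG_\rho$ the variety of Gram matrices of rank $\rho$.
They correspond to expressions of $f$ as a sum of squares of $\rho$ independent
forms, up to the orthogonal group.

\begin{lemma}\label{gram}
We have $\cG_1=\emptyset$, and for $\rho\ge2$
\[
\dim\cG_\rho\le\rho(m+1)-\binom\rho2-(2m+1).
\]
Moreover $\cG_5$ is not empty.
\end{lemma}

\begin{proof}
The support $U$ of a Gram matrix $G$ has no base point, since a base point would
be a multiple root of $f$. So $U$ contains two coprime forms, and $\rho\ge2$. The
tangent space at $G$ to the variety of tensors of rank $\rho$ is the subspace
$U\cdot R\subset\Sym^2R$, of dimension $\rho(m+1)-\binom\rho2$. Two coprime forms
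of degree $m$ generate all forms of degree $2m$, so $\mu$ maps this subspace onto
$H^0(\cO(2m))$. This proves the bound.

For $\rho=2,3,4$ the bounds are $0$, $m-1$ and $2m-3$. A factorization of $f$
into two forms of degree $m$ gives a point of $\cG_2$. So the variety of Gram
matrices of rank at most five is not empty. It is cut out by $2m+1$ equations in
an irreducible variety of dimension $5m-5$. Its components therefore have
dimension at least $3m-6>2m-3$, and so $\cG_5\ne\emptyset$.
\end{proof}

\begin{proposition}\label{quotient}
For every $g\ge3$, the variety $\cG_5$ is irreducible and birational to
$\SU_C(2)/i^*$.
\end{proposition}

\begin{proof}
Write a quadric containing $C$ as $cy^2+y\ell-G$, with $c\in\CC$, $\ell\in R$ and
$G\in\Sym^2R$. Separating the parts that are invariant and anti-invariant under
$i$, we find $\ell=0$ and $\mu(G)=cf$. Hence $G\mapsto y^2-G$ identifies $\cG_5$
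with the open subset $c\ne0$ of $\cR_L$.

We show that these quadrics are regular. The support $U$ of $G$ is base point
free, so it defines a morphism $\PP^1\to\PP^4$. Forgetting $y$ gives a double
cover $\varpi\colon Q\to\PP^4$, and $C=\PP^1\times_{\PP^4}Q$.

By Bott's theorem, $h^0(\cE)=4$ and $\cE(-j)$ has no cohomology for $1\le j\le4$.
The same is then true of $\varpi_*\cE$, so Beilinson's theorem gives
$\varpi_*\cE\simeq\cO^4$. As $\varpi$ is finite, base change gives
$\pi_*E\simeq\cO_{\PP^1}^4$. Thus $h^1(E)=0$, and likewise $h^1(E')=0$.

By Lemma~\ref{gram} we may apply Proposition~\ref{criterion} to $\cZ=\cG_5$. So
$\cG_5$ is irreducible and birational to the quotient of $\SU_C(2,L)$ by
$E\mapsto E'$. The involution $i$ is induced by the reflection $y\mapsto-y$ of
$Q$. A reflection exchanges the two families of planes, so $E'\simeq i^*E$.

Finally, let $p$ be a Weierstrass point. Then $\cO(mp)$ is an $i$-invariant
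square root of $L$, so the isomorphism $\SU_C(2)\simeq\SU_C(2,L)$ that it defines
commutes with $i^*$.
\end{proof}

The next lemma is a special case of the maximal rank property of rational curves
in $\PP^4$ \cite{BE}. We include a short proof.

\begin{lemma}\label{maxrank}
Let $4\le m\le7$. For a general subspace $U\subset R$ of dimension five, the map
$\mu\colon\Sym^2U\to H^0(\cO(2m))$ is surjective.
\end{lemma}

\begin{proof}
Otherwise the kernel has dimension at least $15-2m\ge1$ for every $U$. The pairs
$(U,q)$, with $q$ a point of the projectivized kernel, then form a family of
dimension at least
\[
5(m-4)+(14-2m)=3m-6 .
\]

Now let $q$ have rank $\rho\in\{3,4,5\}$. The bundle $\varphi^*T_Q$ on $\PP^1$ is
globally generated, of rank $\rho-2$ and degree $(\rho-2)(m-\delta)$. By
Lemma~\ref{count}, the pairs with $q$ of rank $\rho$ depend on at most
\[
(\rho-2)(m-\delta+1)+\delta-\binom\rho2+(5-\rho)(m-4)
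\]
parameters. For $\rho=3,4,5$ this is at most $3m-10$, $3m-8$ and $3m-7$
respectively, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyp}]
The first assertion follows from Proposition~\ref{quotient} and
Theorem~\ref{DRB}.

Assume that $g\le6$, so that $m\le7$. Let $\cA$ be the variety of pairs $(U,G)$,
where $U\in\Gr(5,R)$ satisfies the conclusion of Lemma~\ref{maxrank} and
$G\in\Sym^2U$ is a Gram matrix of $f$. It is a torsor under a vector bundle of
rank $14-2m$ on a dense open subset of $\Gr(5,R)$. Hence it is rational, of
dimension $3m-6$.

The pairs with $G$ of rank $\rho$ form a subset of dimension at most
$\dim\cG_\rho+(5-\rho)(m-4)$. By Lemma~\ref{gram}, for $\rho=2,3,4$ this is at
most $3m-12$, $3m-9$ and $3m-7$ respectively. So $G$ has rank five on a dense
open subset of $\cA$. There $U$ is the support of $G$, and this subset is
identified with an open subset of the irreducible variety $\cG_5$. Therefore
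$\cG_5$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{gcd}]
Non-hyperelliptic curves were treated in Section~\ref{image}. If $C$ is
hyperelliptic, the proof of Proposition~\ref{quotient} gives a dominant rational
map $\SU_C(2)\dashrightarrow\cG_5$ of degree two. We have just shown that $\cG_5$
is rational for $g\le6$. This proves the theorem. The corollary follows from it
by Theorem~\ref{KSthm}, together with $\SU_C(2)\simeq\PP^3$ for $g=2$.
\end{proof}

\end{document}
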